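\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\tr}{tr}

\newcommand{\inv}{^{-1}}
\newcommand{\stp}{\varepsilon}
\newcommand{\crs}{\eta}
\newcommand{\orel}{Z^{(1)}}
\newcommand{\Kb}{K^b}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{prop*}{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[Folded Gentle Algebras and Derived Equivalence]{Folded Gentle Algebras and Derived Equivalence:\\ A Proof by Counting Dimensions}
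\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Duffield's theorem that folded gentle algebras are closed under derived equivalence, and that the derived equivalence class of such an algebra contains finitely many Morita classes. A gentle or folded gentle algebra embeds with half the dimension into a product of matrix algebras. Together with a parity condition, this property characterises such algebras. We show that it passes to the endomorphism algebra of any rigid perfect complex. The argument works over every field and uses no strings, bands, repetitive algebras or surfaces. It does not assume the corresponding theorem of Schr\"oer and Zimmermann for gentle algebras, which it proves at the same time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\emph{Gentle algebras} arose from the study of iterated tilted algebras of types $A$ and $\widetilde{A}$ (see \cite{AS}). Although they are defined by conditions on a quiver with relations, Schr\"oer and Zimmermann \cite{SZ} proved that they form a class closed under derived equivalence. Their proof analyses maps between string modules over the repetitive algebra. A second proof, due to Amiot, Plamondon and Schroll \cite{APS}, interprets tilting complexes as dissections of a surface. Both rest on a classification of indecomposable objects and a description of the morphisms between them.

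Duffield \cite{Duffield} introduced \emph{folded gentle algebras}, in which certain loops, called \emph{creases}, satisfy irreducible quadratic relations. These play the role of gentle algebras for types $C$ and $\widetilde{C}$. The subject of this paper is the following result, which is \cite[Theorem 7.7]{Duffield}.

\begin{thm*}[Theorem~\ref{thm:Main}]
Every algebra that is derived equivalent to a finite-dimensional folded gentle algebra $A$ is folded gentle. Up to Morita equivalence, the number of such algebras is finite.
\end{thm*}

The proof in \cite{Duffield} attaches a gentle algebra to $A$ by unfolding, and compares the string modules of the two algebras. It then extends the comparison to their repetitive algebras, applies the theorem of \cite{SZ} on stable endomorphism algebras, and folds the result back. We use none of these steps. Our inputs are Rickard's theorem, standard facts on finite-dimensional algebras, and linear algebra.

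In Section~\ref{sec:Matrices}, we write a gentle or folded gentle algebra $A$ as an algebra of block triangular matrices in a product $S$ of full matrix algebras, with $\dim S = 2\dim A$. We then prove a converse (Proposition~\ref{prop:Recognition}): a basic subalgebra of half the dimension, whose primitive idempotents have even rank, is gentle or folded gentle. This follows from a single inequality. Its two cases of equality are the ordinary vertices and the crease vertices.

In Section~\ref{sec:Rigid}, we show that the half-dimension property is inherited by endomorphism algebras. The trace form of $S$ gives a short exact sequence of complexes for each perfect complex $T$. When $T$ is rigid, the two outer terms have degree zero cohomology of the same dimension, and we obtain the following.

\begin{prop*}[Proposition~\ref{prop:End}]
Let $A$ be gentle or folded gentle, and let $T \in \Kb(\proj A)$ be non-zero with $\Hom(T,T[1])=0$. Then $\End(T)$ is gentle or folded gentle.
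\end{prop*}

In Section~\ref{sec:Closure}, we show by reduction modulo $2$ in the Grothendieck group that the fields attached to the creases are derived invariants, and we deduce the theorem. This invariance is needed for the finiteness statement. The argument in \cite{Duffield} appeals only to the number of vertices, but over $\mathbb{Q}$ there are infinitely many folded gentle algebras with one vertex, namely the quadratic fields. Appendix~\ref{sec:Example} follows the proof through a small example.

Several ingredients have precedents. The matrix description in Section~\ref{sec:Matrices} is the one given for gentle and skew-gentle algebras by Burban and Drozd \cite[Section 2]{BD}, with a quadratic field in place of $K \times K$. Our threads correspond to the permitted threads of Avella-Alaminos and Geiss \cite{AG}. The exact sequence \eqref{eq:SES} was suggested by the relative Calabi--Yau structures on Fukaya categories of surfaces \cite{BravDyckerhoff}, and an involution similar to ours appears in Gnedin's description of the Nakayama functor of a gentle order \cite{Gnedin}. Proposition~\ref{prop:Recognition} is an elementary associative counterpart of the description of Lagrangian subalgebras of reductive Lie algebras by means of parabolic subalgebras \cite{Delorme}. Lemma~\ref{lem:Twist} applies the known principle that rigid complexes have no non-trivial deformations \cite{HZS,JSZ,RickardLifting}. We have not found an earlier proof of closure under derived equivalence by a dimension count, even for gentle algebras.

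% =================================================
\section{Folded Gentle Algebras as Algebras of Matrices} \label{sec:Matrices}
% =================================================

\subsection{Preliminaries and notation}
We fix an arbitrary field $K$. Algebras, equivalences and field isomorphisms are $K$-linear, $\dim$ means $\dim_K$, and $D=\Hom_K(-,K)$. Paths are read from left to right, and maps are composed from right to left. Algebras need not be connected. We write $\Kb(\proj A)$ for the homotopy category of bounded complexes of finitely generated projective right $A$-modules.

The following restates the definitions of \cite[Section 2]{Duffield}.

\begin{defn} \label{def:Triple}
Let $Q$ be a finite quiver whose vertices are divided into \emph{ordinary vertices} and \emph{crease vertices}. Suppose that each crease vertex $v$ carries a distinguished loop $\crs_v$ and an irreducible polynomial
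\[
q_v = X^2-\lambda_{v,1}X-\lambda_{v,2} \in K[X].
\]
The remaining arrows are called \emph{ordinary}. Let $\orel$ be a set of paths consisting of two ordinary arrows, and let $Z$ consist of $\orel$ and the elements $\crs_v^2-\lambda_{v,1}\crs_v-\lambda_{v,2}\stp_v$, where $\stp_v$ is the stationary path at $v$. We call $(K,Q,Z)$ a \emph{triple} if the following hold.
\begin{enumerate}[label=(G\arabic*)]
\item At most two arrows start, and at most two arrows end, at each vertex. \label{G1}
\item Let $\beta$ be an ordinary arrow. Among the paths $\alpha\beta$ of length two, at most one lies in $\orel$ and at most one lies outside $\orel$. The same holds for the paths $\beta\gamma$ of length two. \label{G2}
\end{enumerate}
A finite-dimensional algebra that is Morita equivalent to $KQ/\langle Z\rangle$ is \emph{folded gentle} if $Q$ has a crease vertex, and \emph{gentle} if it has none.
\end{defn}

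Call a path \emph{reduced} if it contains neither an element of $\orel$ nor some $\crs_v^2$ as a subpath. The reduced paths form a basis of $KQ/\langle Z \rangle$ by the Diamond Lemma \cite{Bergman}. Indeed, the only overlaps are $\crs_v^3$ and those between two zero relations, and these resolve trivially.

\subsection{Thread systems}

\begin{defn}
A \emph{thread system} $\Theta$ consists of
\begin{enumerate}[label=(T\arabic*)]
\item a finite set of vertices, divided into ordinary vertices and crease vertices;
\item a monic irreducible quadratic $q_v$, written as above, for each crease vertex $v$; and
\item a finite family of non-empty finite sequences of vertices, called \emph{threads}, in which each ordinary vertex occurs exactly twice in total and each crease vertex exactly once.
\end{enumerate}
A \emph{position} is a place $x$ in a thread, and $v(x)$ is the vertex in that place. We write $x<y$ if $x$ precedes $y$ in the same thread, and $x^+$ for the successor of $x$ when there is one.
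\end{defn}

A thread system defines an algebra of matrices. Put $V_x=K$ if $v(x)$ is ordinary and $V_x=K^2$ otherwise. For each thread $p$, put $V_p=\bigoplus_{x \in p}V_x$, and let
\[
V=\bigoplus_p V_p, \qquad S=\prod_p \End_K(V_p).
\]
An element of $S$ has a block in $\Hom_K(V_y,V_x)$ for each pair $(x,y)$ of positions in the same thread. Let $N \subseteq S$ consist of the elements supported on the blocks with $x<y$. Let $\stp_v \in S$ be the projection onto $\bigoplus_{v(x)=v}V_x$, and note that
\begin{equation} \label{eq:RankTwo}
\dim \stp_v V=2 \quad\text{for every vertex } v.
\end{equation}
If $v$ is ordinary, put $\Lambda_v=K\stp_v$. If $v=v(x)$ is a crease vertex, let $\crs_v \in S$ be the matrix
\begin{equation} \label{eq:Companion}
\begin{pmatrix} 0 & 1 \\ \lambda_{v,2} & \lambda_{v,1} \end{pmatrix}
\end{equation}
placed in the block $(x,x)$, and put $\Lambda_v=K\stp_v+K\crs_v \cong K[X]/(q_v)$. Then
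\[
A(\Theta)=N \oplus \bigoplus_v \Lambda_v \subseteq S
\]
is a basic algebra with radical $N$, and the $\stp_v$ form a complete set of primitive orthogonal idempotents. In both cases $\sum_{v(x)=v}(\dim V_x)^2=2\dim\Lambda_v$. Hence
\begin{equation} \label{eq:Half}
\dim S=2\dim N+\sum_x(\dim V_x)^2=2\dim A(\Theta).
\end{equation}

A thread system also defines a quiver with relations. We keep its vertices and polynomials, attach a loop $\crs_v$ to each crease vertex, and take an ordinary arrow $\alpha_x\colon v(x) \to v(x^+)$ for each position $x$ with a successor. A path $\alpha_x\alpha_y$ lies in $\orel$ unless $y=x^+$ and $v(y)$ is ordinary.

\begin{lem} \label{lem:Threads}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The quiver with relations defined by $\Theta$ is a triple, and $KQ/\langle Z\rangle \cong A(\Theta)$.
\item Every triple for which $KQ/\langle Z \rangle$ is finite-dimensional arises in this way.
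\end{enumerate}
\end{lem}

\begin{proof}
(a) Each position contributes at most one incoming and one outgoing ordinary arrow, so \ref{G1} and \ref{G2} hold by construction. For $x<y$, let $E_{xy}$ be the matrix unit in the last row and first column of the block $(x,y)$. Send $\stp_v$ and $\crs_v$ to the matrices of the same name, and send $\alpha_x$ to $E_{xx^+}$. For $x<y<z$, we have $E_{xy}E_{yz}=E_{xz}$ if $v(y)$ is ordinary. Otherwise, we have $E_{xy}E_{yz}=0$ and $E_{xy}\crs_{v(y)}E_{yz}=E_{xz}$. The relations therefore hold, and we obtain a homomorphism $KQ/\langle Z\rangle \to A(\Theta)$.

A reduced path other than $\stp_v$ or $\crs_v$ follows a thread from a position $x$ to a position $y>x$, passing once through the loop at each intermediate crease vertex. It may begin with $\crs_{v(x)}$ and may end with $\crs_{v(y)}$, whenever these exist. The resulting one, two or four paths are sent to $E_{xy}$ multiplied by the chosen loops. These form a basis of the block $(x,y)$, because neither \eqref{eq:Companion} nor its transpose has an eigenvector over $K$. So a basis is sent to a basis.

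(b) We distribute the heads and tails of the ordinary arrows among positions. Give each crease vertex $v$ one position. By \ref{G1}, at most one ordinary arrow $\alpha$ ends at $v$ and at most one ordinary arrow $\beta$ starts there. If both exist, then $\alpha\beta \in \orel$ by \ref{G2}, since $\alpha\crs_v \notin \orel$.

Give each ordinary vertex $v$ two positions. We can assign at most one head and one tail to each, so that a path $\alpha\beta$ through $v$ lies outside $\orel$ exactly when the head of $\alpha$ and the tail of $\beta$ share a position. To see this, suppose that two arrows end at $v$, and give them different positions. By \ref{G2}, each $\beta$ starting at $v$ satisfies $\alpha\beta \notin \orel$ for exactly one of them, and different arrows $\beta$ select different arrows $\alpha$. This determines the assignment. The case of two outgoing arrows is symmetric, and the case of at most one arrow of each kind is clear.

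The ordinary arrows now join the positions into disjoint linear chains and oriented cycles. Going repeatedly around a cycle, and inserting the loop at each crease vertex, would give infinitely many reduced paths. So there are only chains, and these are the required threads.
\end{proof}

\subsection{Recognition by dimension}
The properties \eqref{eq:RankTwo} and \eqref{eq:Half} characterise the algebras $A(\Theta)$, as we now show.

\begin{prop} \label{prop:Recognition}
Let $W=\bigoplus_p W_p$ be a finite direct sum of non-zero finite-dimensional vector spaces, and let $B$ be a basic unital subalgebra of $S'=\prod_p\End_K(W_p)$. Let $e_1,\ldots,e_n$ be a complete set of primitive orthogonal idempotents of $B$. Suppose that $\dim S'=2\dim B$ and that each $\dim e_iW$ is even. Then $B \cong A(\Theta')$ for a thread system $\Theta'$ with vertices $1,\ldots,n$.

The polynomial at a crease vertex $i$ may be chosen to be the minimal polynomial of any generator of the field $e_i(B/\rad B)e_i$.
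\end{prop}

\begin{proof}
Write $B/\rad B=\prod_i\Delta_i$, where $\Delta_i$ is the division algebra belonging to $e_i$, and put $k_i=\dim\Delta_i$. The simple left $B$-modules are the $\Delta_i$. Choose a composition series of each left $B$-module $W_p$. Listing its factors from the bottom upwards gives a sequence in $\{1,\ldots,n\}$, which will be a thread.

Split each series as a filtration of vector spaces. Then $B$ consists of block upper triangular matrices, and $\rad B$ lies in the space $N'$ of all strictly block upper triangular matrices in $S'$. Let $m_i$ be the total number of composition factors isomorphic to $\Delta_i$. The number $m_ik_i=\dim e_iW$ is even and non-zero, so $m_ik_i \geq 2$. Therefore
\[
2\dim B \;=\; 2\dim\rad B+\sum_i 2k_i \;\leq\; 2\dim N'+\sum_i m_ik_i^2 \;=\; \dim S'.
\]
Equality holds by assumption. So $\rad B=N'$, and $m_ik_i=2$ for all $i$. Either $\Delta_i=K$ and $i$ occurs twice, or $\Delta_i$ is a quadratic field extension of $K$ and $i$ occurs once. Call $i$ ordinary in the first case and a crease vertex in the second.

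Since $B$ contains $N'$, it is the direct sum of $N'$ and its block diagonal part. The latter is $\prod_i\Delta_i$, acting on the composition factors. At a crease vertex $i$, any given generator of $\Delta_i$ acts by the matrix \eqref{eq:Companion} of its minimal polynomial in a suitable basis. In these bases, $B=A(\Theta')$.
\end{proof}

% =================================================
\section{Endomorphism Algebras of Rigid Complexes} \label{sec:Rigid}
% =================================================
In this section, $A=A(\Theta)$, and $N$, $S$, $V_p$ and $V$ are as above.

\subsection{The trace form}
The trace on $V$ gives a non-degenerate symmetric form $(f,g) \mapsto \tr(fg)$ on $S$. Define a block diagonal element $u \in S$ as follows. On the two positions of an ordinary vertex, $u$ acts by $1$ and $-1$, in either order. On the position of a crease vertex $v$, it acts by
\[
\begin{pmatrix} 1 & 0 \\ \lambda_{v,1} & -1 \end{pmatrix}.
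\]

\begin{lem} \label{lem:Trace}
The element $u$ commutes with each $\stp_v$ and satisfies $u^2=1$, $uN=Nu=N$ and $uA=Au$. The orthogonal complement of $uA$ in $S$ is $A$.
\end{lem}

\begin{proof}
Multiplying $2\times 2$ matrices gives $u^2=1$, and at a crease vertex it gives
\[
u\crs_v=\begin{pmatrix} 0 & 1 \\ -\lambda_{v,2} & 0 \end{pmatrix}, \qquad u\crs_vu=\lambda_{v,1}\stp_v-\crs_v.
\]
As $u$ is block diagonal, the first statement follows. The trace vanishes on $N$, on each $u\stp_v$ and on each $u\crs_v$. It therefore vanishes on $uA=A\cdot uA$, so $A$ is orthogonal to $uA$. By \eqref{eq:Half}, it is the whole orthogonal complement.
\end{proof}

\subsection{Complexes of matrices}
Every object of $\Kb(\proj A)$ is isomorphic to a \emph{minimal} complex, that is, one whose differential has entries in $N$. Let $T$ be a minimal complex. As a graded module, write $T=\bigoplus_{a \in I}\stp_{v_a}A$, with the summand indexed by $a$ in degree $|a|$.

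For an $A$-subbimodule $M \subseteq S$, let $M_T$ be the space of $I \times I$ matrices $f$ with $f_{ab} \in \stp_{v_a}M\stp_{v_b}$. We grade it by placing the $(a,b)$ entry in degree $|a|-|b|$. The differential of $T$ is a matrix $d \in N_T$ of degree $1$, and
\[
\partial f=df-(-1)^{|f|}fd
\]
makes each $M_T$ a complex. In particular, we have differential graded algebras
\[
A_T=\Hom_A^\bullet(T,T) \quad\subseteq\quad S_T=\prod_p\Hom_K^\bullet(T\otimes_AV_p,\,T\otimes_AV_p).
\]
A complex of vector spaces is homotopy equivalent to its cohomology. Hence
\begin{equation} \label{eq:Cohomology}
H^i(A_T)=\Hom(T,T[i]), \qquad H^0(S_T)=\prod_{p,j}\End_K\big(H^j(T\otimes_AV_p)\big).
\end{equation}

We also write $u$ for the diagonal matrix in $S_T$ with entries $u\stp_{v_a}$. By Lemma~\ref{lem:Trace}, it has square $1$ and satisfies $uN_T=N_Tu=N_T$ and $uA_T=A_Tu=(uA)_T$.

\begin{lem} \label{lem:SES}
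There is a short exact sequence of complexes
\begin{equation} \label{eq:SES}
0 \longrightarrow A_T \longrightarrow S_T \longrightarrow D(uA_T) \longrightarrow 0.
\end{equation}
\end{lem}

\begin{proof}
Define $\tau(f)=\sum_a(-1)^{|a|}\tr(f_{aa})$ for $f \in S_T$. For homogeneous $f$ and $g$, we have $\tau(fg)=(-1)^{|f||g|}\tau(gf)$. So $\tau\partial=0$, and hence
\[
\tau(\partial f\cdot g)=-(-1)^{|f|}\tau(f\cdot\partial g).
\]
Thus $f \mapsto \tau(f\cdot{-})$ is a chain map $S_T \to D(uA_T)$. The form $\tau(fg)$ pairs the $(a,b)$ entry of $f$ with the $(b,a)$ entry of $g$ by the trace form of $S$, up to sign. It is therefore non-degenerate, so the chain map is surjective. Its kernel is $A_T$ by Lemma~\ref{lem:Trace}, applied to each entry.
\end{proof}

Multiplication by $u$ need not commute with $\partial$, so the complexes $uA_T$ and $A_T$ may have different cohomology. The next lemma shows that this does not happen when $T$ is rigid.

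\begin{lem} \label{lem:Twist}
If $H^1(A_T)=0$, then $\dim H^i(uA_T)=\dim H^i(A_T)$ for all $i$.
\end{lem}

\begin{proof}
Put $d_0=d$ and $d_1=udu \in N_T$. These define complexes $T_0=T$ and $T_1$ with the same underlying graded module. For $f \in A_T$, we have
\[
\partial(uf)=u\big(d_1f-(-1)^{|f|}fd_0\big),
\]
so $uA_T \cong \Hom_A^\bullet(T_0,T_1)$. Extension of scalars preserves the dimensions of cohomology groups. It therefore suffices to show that $T_0$ and $T_1$ become isomorphic over the field $K(t)$ of rational functions. Note that conjugation by $u$ identifies $\Hom_A^\bullet(T_0,T_0)$ with $\Hom_A^\bullet(T_1,T_1)$, so both complexes have $H^1=0$.

We join $d_0$ to $d_1$ by a curve. The element $h=(1-t)+tu$ has inverse $(1-2t)\inv((1-t)-tu)$. Since $N_T$ is stable under multiplication by $u$ on either side,
\[
d_t=hdh\inv \;\in\; N_T\otimes_KK[t,(1-2t)\inv].
\]
This element has degree $1$ and square zero, and it specialises to $d_0$ at $t=0$ and to $d_1$ at $t=1$.

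Fix $c \in \{0,1\}$, and let $R$ be the localisation of $K[t]$ at the ideal $(t-c)$. In every characteristic, $1-2t$ is a unit of $R$. Consider the complex of finitely generated free $R$-modules
\[
C=A_T\otimes_KR, \qquad \delta f=d_tf-(-1)^{|f|}fd_c.
\]
Its reduction modulo $t-c$ is $\Hom_A^\bullet(T_c,T_c)$, which has $H^1=0$. The long exact sequence for multiplication by $t-c$ gives $H^1(C)=(t-c)H^1(C)$. So $H^1(C)=0$ by Nakayama's Lemma.

Now $\delta(1)=d_t-d_c=(t-c)z$ for some $z \in C^1$, and $z$ is a cocycle because $C$ is torsion-free. Write $z=\delta z'$ with $z' \in C^0$, and put $g=1-(t-c)z'$. Then $\delta g=0$, that is, $d_tg=gd_c$. Moreover, $g$ is invertible in the finite $R$-algebra $C^0$, as it is congruent to $1$ modulo $t-c$. Thus, over $K(t)$, both $T_0$ and $T_1$ are isomorphic to the complex with differential $d_t$.
\end{proof}

\subsection{The endomorphism algebra}

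\begin{prop} \label{prop:End}
Let $T \in \Kb(\proj A)$ be non-zero with $\Hom(T,T[1])=0$. Then $\End(T)$ is Morita equivalent to $A(\Theta')$ for some thread system $\Theta'$. In particular, it is gentle or folded gentle.
\end{prop}

\begin{proof}
The category $\Kb(\proj A)$ is Krull--Schmidt. Removing repeated summands changes $\End(T)$ only up to Morita equivalence. We may therefore assume that $T$ is a direct sum of pairwise non-isomorphic indecomposable minimal complexes $Y_1,\ldots,Y_n$. Then $B=\End(T)=H^0(A_T)$ is basic, and the projections $e_i$ onto the $Y_i$ are a complete set of primitive orthogonal idempotents.

Put $S'=H^0(S_T)$. The sequence \eqref{eq:SES} gives an exact sequence
\[
DH^1(uA_T) \longrightarrow B \longrightarrow S' \longrightarrow DH^0(uA_T) \longrightarrow H^1(A_T).
\]
By Lemma~\ref{lem:Twist}, both end terms vanish and $\dim H^0(uA_T)=\dim B$. So $B$ is a unital subalgebra of $S'$, and $\dim S'=2\dim B$.

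By \eqref{eq:Cohomology}, $S'$ is the product of the endomorphism algebras of the non-zero spaces $H^j(T\otimes_AV_p)$. Their direct sum is $W=H^*(T\otimes_AV)$, and $e_iW=H^*(Y_i\otimes_AV)$. The total dimension of a complex has the same parity as that of its cohomology, and $\dim(Y_i\otimes_AV)$ is even by \eqref{eq:RankTwo}. So $\dim e_iW$ is even, and Proposition~\ref{prop:Recognition} applies.
\end{proof}

\begin{rem}
One can see here why the argument does not extend to skew-gentle algebras, for which $q_v=X^2-X$. In that case $\stp_v$ is not primitive, and conjugation by $u$ exchanges the idempotents $\crs_v$ and $\stp_v-\crs_v$. A projective module need not be a sum of modules $\stp_vA$, so the matrix $u \in S_T$ is no longer available.
\end{rem}

% =================================================
\section{Closure Under Derived Equivalence} \label{sec:Closure}
% =================================================
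We use one fact about derived equivalences, which is due to Rickard \cite[Theorem 6.4, Corollary 8.3]{Rickard}: if $A$ and $B$ are derived equivalent, then there is a triangle equivalence $\Kb(\proj B) \to \Kb(\proj A)$.

\subsection{Invariance of the crease fields}
For a quadratic field extension $L$ of $K$, let $n_L(\Theta)$ be the number of vertices $v$ of $\Theta$ with $\Lambda_v \cong L$.

\begin{lem} \label{lem:Fields}
Suppose that $A=A(\Theta)$ and $B=A(\Theta')$ are derived equivalent. Then $\Theta$ and $\Theta'$ have the same number of vertices, and $n_L(\Theta)=n_L(\Theta')$ for every $L$.
\end{lem}

\begin{proof}
For each vertex $i$ of $\Theta'$, let $Y_i \in \Kb(\proj A)$ be a minimal complex representing the image of $\stp_iB$ under Rickard's equivalence. The classes $[Y_i]$ and the classes $[\stp_vA]$ are two bases of the Grothendieck group of $\Kb(\proj A)$. So the numbers of vertices agree, and the matrix defined by $[Y_i]=\sum_v\gamma_{iv}[\stp_vA]$ is invertible over $\mathbb{Z}$.

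Suppose that $\End(Y_i)/\rad\End(Y_i) \cong L$ and $\Lambda_v \not\cong L$. We claim that $\gamma_{iv}$ is even. Regard $\Lambda_v$ as a simple right $A$-module. By minimality, the multiplicity of $\stp_vA$ in degree $-j$ of $Y_i$ is the dimension over $\Lambda_v$ of
\[
\Hom(Y_i,\Lambda_v[j]),
\]
taken in the homotopy category. This space is a $\Lambda_v$-$\End(Y_i)$-bimodule. Filter it by the powers of $\rad\End(Y_i)$. Each layer is a module over $\Lambda_v\otimes_KL$, which is a field of degree $2$ over $\Lambda_v$, because $L$ does not embed in $\Lambda_v$. So each of these multiplicities is even, and hence so is their alternating sum $\gamma_{iv}$.

Modulo $2$, the matrix $(\gamma_{iv})$ thus has $n_L(\Theta')$ linearly independent rows that are supported on $n_L(\Theta)$ columns. Hence $n_L(\Theta') \leq n_L(\Theta)$. Exchanging $A$ and $B$ gives equality.
\end{proof}

\subsection{The proof of the main theorem}

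\begin{thm} \label{thm:Main}
Let $A$ be a finite-dimensional algebra over a field $K$, and suppose that $B$ is derived equivalent to $A$.
\begin{enumerate}[label=(\alph*)]
\item If $A$ is folded gentle, then so is $B$.
\item If $A$ is gentle, then so is $B$.
\end{enumerate}
In either case, there are only finitely many possibilities for $B$ up to Morita equivalence.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:Threads}, we may assume that $A=A(\Theta)$. Let $T \in \Kb(\proj A)$ be the image of $B$ under Rickard's equivalence. Then $\End(T) \cong B$ and $\Hom(T,T[1])=0$. So $B$ is finite-dimensional, and by Proposition~\ref{prop:End} it is Morita equivalent to some $A(\Theta')$. By Lemma~\ref{lem:Fields}, $\Theta'$ has a crease vertex if and only if $\Theta$ has one. Together with Lemma~\ref{lem:Threads}(a), this proves (a) and (b).

Lemma~\ref{lem:Fields} also shows that $\Theta'$ has the same number $n$ of vertices as $\Theta$, and that each of its crease fields is isomorphic to $K[X]/(q_v)$ for a crease vertex $v$ of $\Theta$. By the last statement of Proposition~\ref{prop:Recognition}, we may choose all the polynomials of $\Theta'$ from among these finitely many $q_v$. A thread system on $n$ vertices has at most $2n$ positions. So, up to relabelling, there are only finitely many possibilities for $\Theta'$.
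\end{proof}

\appendix
\section{A Worked Example} \label{sec:Example}
Let $K=\mathbb{R}$. Let $\Theta$ have ordinary vertices $1$ and $3$, a crease vertex $2$ with $q_2=X^2+1$, and threads $(1,2,3)$, $(1)$ and $(3)$. The algebra $A$ is given by the quiver
\[
1 \xrightarrow{\;\alpha\;} 2 \xrightarrow{\;\beta\;} 3
\]
with a loop $\crs$ at $2$, subject to $\alpha\beta=0$ and $\crs^2=-\stp_2$. It has dimension $9$, and $S=M_4(\mathbb{R})\times\mathbb{R}\times\mathbb{R}$ has dimension $18$.

Consider the tilting complex $T=Y_1\oplus Y_2\oplus Y_3$, where $Y_1=\stp_1A$, $Y_2=\stp_2A$, and $Y_3$ is the complex $\stp_3A \xrightarrow{\beta} \stp_2A$ in degrees $-1$ and $0$. The dimensions of the spaces $H^j(Y_i\otimes_AV_p)$ are as follows, and all other such spaces vanish.
\[
\begin{array}{cc|ccc}
p & j & Y_1 & Y_2 & Y_3 \\ \hline
(1,2,3) & 0 & 1 & 2 & 1 \\
(1) & 0 & 1 & 0 & 0 \\
(3) & -1 & 0 & 0 & 1
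\end{array}
\]
So $S'=M_4(\mathbb{R})\times\mathbb{R}\times\mathbb{R}$, and $B=\End(T)$ has dimension $9$. Each row of the table gives a thread of $B$. The summands $Y_1$ and $Y_3$ appear twice and give ordinary vertices, while $Y_2$ appears once, with $\End(Y_2)=\mathbb{C}$, and gives a crease vertex.

The map $\alpha\colon Y_2 \to Y_1$ factors through $Y_3$, since $\alpha\beta=0$. This fixes the order of the composition factors in the first row, and the threads of $B$ are $(1,3,2)$, $(1)$ and $(3)$. Thus $B$ is the algebra of the quiver $1 \to 3 \to 2$ with a crease at $2$ and no zero relations, which is hereditary of type $C_3$.

\end{document}
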